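\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Locating the K\"ahler-Einstein metric on the third del Pezzo surface without an eigenvalue computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

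\begin{document}
\maketitle

\begin{abstract}
Buttsworth, Hadden, Heyes, Platt and Wiseman constructed an explicit K\"ahler metric on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$ and proved that it differs from a K\"ahler-Einstein metric by a potential of $H^5$-norm at most $1.7113\times10^{-18}$. Their proof inverts the linearised equation by means of a verified finite element eigenvalue computation. We give a shorter proof, in which the required spectral gap follows from a rotational symmetry and a lower Ricci bound alone. The only numerical inputs are their certified bounds for the residual and the curvature, and the estimate improves to $3.3\times10^{-19}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A K\"ahler metric is \emph{K\"ahler-Einstein} if its Ricci tensor is a constant multiple of the metric; in this paper the constant is always $1$. The third del Pezzo surface $M=\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$ carries such a metric by work of Siu \cite{Siu} and Tian-Yau \cite{TianYau}, and it is unique up to automorphisms \cite{BandoMabuchi}. The metric is toric, but no formula for it is known. Numerical approximations were computed in \cite{Doran}. Recently Buttsworth, Hadden, Heyes, Platt and Wiseman \cite{BHHPW} produced a very accurate piecewise polynomial approximation, and proved that a true solution lies close to it. The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

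\begin{theorem}\label{main}
Let $(M,\omega,g,J)$ be the approximate K\"ahler-Einstein structure of \cite{BHHPW}, recalled in Section \ref{metric}. There is a function $\varphi\in H^5(M)$ such that $\omega+\ddb\varphi$ is a K\"ahler-Einstein metric on $(M,J)$ in the class $[\omega]$, and
\[
\nm{\varphi}_{H^5(M,g)}\le 3.3\times10^{-19}.
\]
\end{theorem}

The bound in \cite{BHHPW}, in the same norm, is $1.7113\times10^{-18}$.

The main difficulty is to invert the linearised operator, which is essentially $1-\frac12\Delta$. Lichnerowicz's estimate \cite{Lich} says that the non-zero eigenvalues of a K\"ahler metric with $\Ric\ge\mu g$ are at least $2\mu$. This just fails to help, and it cannot be improved on all toric functions, since the components of the moment map of the Einstein metric have eigenvalue exactly $2$. One therefore restricts to functions that also respect the symmetries of the moment hexagon, and needs an explicit gap above $2$ for these.

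In \cite[Section 3.4]{BHHPW} the gap is found in three stages: a verified matrix eigenvalue computation on a triangulation of a slightly smaller hexagon, an interpolation estimate for Crouzeix--Raviart elements, and a comparison between the two hexagons. We replace all three by the following statement, whose proof needs no computer.

\begin{theorem}\label{gap}
Let $g$ be a toric K\"ahler metric on $M$ which is invariant under the order three rotation $R$ of the hexagon, and suppose that $\Ric\ge\mu g$ with $\mu>0$. Then every non-zero eigenvalue of $\Delta$ on functions invariant under $T^2$ and $R$ is at least $2.1\,\mu$.
\end{theorem}

This is far from sharp for the Einstein metric, whose first eigenvalue under the full symmetry group is about $6.32$ \cite{Doran}. In particular we do not recover the enclosure of that eigenvalue which \cite{BHHPW} obtains as an application. For Theorem \ref{main}, however, the crude bound is ample.

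Earlier results on the invariant spectrum of toric K\"ahler metrics include the upper bounds of Hall and Murphy \cite{HM1,HM2}, and the fact that without a curvature assumption the first invariant eigenvalue can be arbitrarily small or large \cite{AF,LSD}. In the recent computer-assisted construction of a Calabi-Yau metric \cite{DGLPQ}, an invariant spectral gap is deduced from bounds on the diameter and the Ricci curvature; there the gap does not have to exceed a threshold. We have not found Theorem \ref{gap} in the literature, but its ingredients are classical. Counting nodal domains with the Faber-Krahn inequality is Pleijel's idea \cite{Pleijel}, carried over to manifolds by B\'erard and Meyer \cite{BM}. The Bochner identity is the one behind Lichnerowicz's estimate. Integrating by parts against Abreu's formula for the scalar curvature is a device of Donaldson \cite{Donaldson}. The surrounding scheme, a contraction argument for the Monge-Amp\`ere equation between $H^5$ and $H^3$ with elliptic constants obtained by commuting derivatives, is that of \cite{BHHPW}.

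Theorem \ref{main} concerns one particular polynomial, so some numerical information about that polynomial has to enter. We use five entries of the table of data in \cite{BHHPW}: the residual, a lower Ricci bound, and three curvature bounds. They are listed in Appendix \ref{data}, and we have not recomputed them. Everything else is proved here from standard facts and two classical comparison theorems. The paper is organised as follows:
\begin{itemize}
\item Section \ref{prelim} fixes notation, writes the Einstein condition as a scalar equation, and states the two comparison theorems.
\item Section \ref{approx} recalls the approximate metric and proves Theorem \ref{gap}.
\item Section \ref{perturb} shows that any symmetric toric metric satisfying three explicit inequalities can be perturbed to an Einstein metric, and deduces Theorem \ref{main}.
\item Appendix \ref{estimates} proves the multiplication estimate and the elliptic estimate used in Section \ref{perturb}.
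\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Toric K\"ahler metrics on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$}\label{toric}

We use the description of toric K\"ahler metrics due to Guillemin \cite{Guillemin} and Abreu \cite{Abreu98,Abreu03}. Repeated indices are summed. Let
\[
P=\{x\in\R^2:|x_1|\le1,\ |x_2|\le 1,\ |x_1+x_2|\le1\},
\]
and let $(M,\omega)$ be the toric symplectic manifold with this moment polygon. We identify $T^2$-invariant functions on $M$ with functions on $P=M/T^2$. Over the interior $P^o$ there are angular coordinates with $\omega=dx_i\wedge d\theta_i$.

Let $l_1,\dots,l_6$ be the affine functions $1\pm x_1$, $1\pm x_2$, $1\pm(x_1+x_2)$, and set $u_P=\frac12\sum l_r\log l_r$. We call a function $h$ on $P$ \emph{admissible} if $u=u_P+h$ has positive definite Hessian $(u_{ij})$ on $P^o$, and $G=l_1\cdots l_6\det(u_{ij})$ is positive up to the boundary. Write $(u^{ij})$ for the inverse matrix. For smooth admissible $h$,
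\begin{equation}\label{g}
g=u_{ij}\,dx_idx_j+u^{ij}\,d\theta_id\theta_j
\end{equation}
extends to a smooth K\"ahler metric on $M$ with K\"ahler form $\omega$, and every toric K\"ahler metric with this K\"ahler form arises in this way up to equivalence. Its complex structure $J$ exchanges the $x$-directions with the $\theta$-directions. Its volume form is $dx_1dx_2d\theta_1d\theta_2$, its volume is $12\pi^2$, and its Riemannian scalar curvature is given by Abreu's formula
\begin{equation}\label{abreu}
S=-\partial_i\partial_ju^{ij},\qquad \partial_i=\partial/\partial x_i.
\end{equation}

A linear symmetry $A$ of $P$ acts on $M$ by $(x,\theta)\mapsto(Ax,A^{-T}\theta)$, and is a holomorphic isometry if it preserves $h$. The only one we need is the rotation of order three,
\[
R(x_1,x_2)=(x_2,-x_1-x_2).
\]

We also allow admissible $h\in C^{5,1}(P)$. Let $g_P$ be the metric for $h=0$, and put $H=(\Hess u_P)^{-1}$ and $B=\Hess h$. The matrix $H$ is smooth on $P$, the forms $\alpha_i=g_P(\partial_{\theta_i},\cdot)$ are smooth on $M$, and
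\[
g=g_P+B_{ij}\,dx_idx_j-\bigl(B(I+HB)^{-1}\bigr)_{ij}\,\alpha_i\alpha_j ,
\]
where $I+HB$ is invertible on all of $P$ by admissibility. Thus $g$ and $J$ are of class $C^{3,1}$. This suffices to define $H^5(M)$, to bound $\nabla^2\Riem$ almost everywhere, and to have elliptic regularity up to $H^5$. Moreover, approximating $h$ in $C^4$ by smooth functions with the same symmetries approximates $g$ in $C^2$ by smooth toric K\"ahler metrics with the same volume form. Lower Ricci bounds and Rayleigh quotients converge, so Theorem \ref{gap} and the Sobolev inequality below pass from smooth $h$ to $h\in C^{5,1}(P)$.

Throughout, $\Delta=\nabla^*\nabla$ is non-negative, and tensors carry their Hilbert-Schmidt norms. Integrals and the norms $\nm{\cdot}_p$ are taken with respect to the \emph{probability} measure $\nu$ proportional to the volume form. We write
\begin{equation}\label{norms}
\nm{T}_{(k)}=\sum_{j=0}^k\nm{\nabla^jT}_2,\qquad \nm{T}_{H^k}=\sqrt{12}\,\pi\,\nm{T}_{(k)}.
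\end{equation}
The second of these is the norm used in \cite{BHHPW} and in Theorem \ref{main}.

\subsection{The Einstein condition}

Split a symmetric $2$-tensor as $A=A^++A^-$, where $A^\pm=\frac12(A\pm A(J\cdot,J\cdot))$. The eigenvalues of $A^+$ have the form $\beta_1,\beta_1,\beta_2,\beta_2$. Let $q$ be the parallel symmetric bilinear form with
\[
q(A,A)=\tfrac18(\tr A)^2-\tfrac14|A^+|^2=\beta_1\beta_2 .
\]
Since $|\beta_1\beta_2|\le\frac14|A^+|^2$, we have $|q(A,A')|\le\frac14|A||A'|$. For a real function $f$, the form $\ddb f$ corresponds to $(\nabla^2f)^+$ in the same way that $\omega$ corresponds to $g$. Hence
\begin{equation}\label{MA}
(\ddb f)^2=q(\nabla^2f,\nabla^2f)\,\omega^2,\qquad
(\omega+\ddb f)^2=\bigl(1-\tfrac12\Delta f+q(\nabla^2f,\nabla^2f)\bigr)\omega^2 .
\end{equation}
By Stokes' theorem, the first identity gives $\int|(\nabla^2f)^+|^2=\frac12\int(\Delta f)^2$. Combining this with Bochner's formula, we obtain the pair of identities
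\begin{equation}\label{bochner}
\nm{\nabla^2f}_2^2=\nm{\Delta f}_2^2-\int\Ric(\nabla f,\nabla f),\qquad
\nm{(\nabla^2f)^-}_2^2=\tfrac12\nm{\Delta f}_2^2-\int\Ric(\nabla f,\nabla f).
\end{equation}

In the holomorphic coordinates $\partial_ju+i\theta_j$ we have $\omega=2\ddb(x_j\partial_ju-u)$, and the Ricci form is $\ddb\log\det(u_{ij})$. The Ricci form therefore equals $\omega+\ddb F$, where
\[
F=\log\det(u_{ij})-2(x_j\partial_ju-u)=\log G-2(x_j\partial_jh-h).
\]
The last expression shows that $F$ extends to $M$ and is of class $C^{3,1}$. The \emph{residual} of $g$ is $\E=1-e^F$.

A positive form $\omega+\ddb\varphi$ is K\"ahler-Einstein if $(\omega+\ddb\varphi)^2=e^{F-\varphi}\omega^2$. By \eqref{MA}, this equation is equivalent to
\begin{equation}\label{eq}
\cL\varphi=\cN(\varphi)-\E,
\end{equation}
where
\[
\cL\varphi=\varphi-\tfrac12\Delta\varphi,\qquad
\cN(\varphi)=(e^{-\varphi}-1+\varphi)-\E\,(e^{-\varphi}-1)-q(\nabla^2\varphi,\nabla^2\varphi).
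\]

\subsection{Two comparison theorems}

In both statements, the ambient space is a smooth closed connected Riemannian four-manifold with $\Ric\ge\mu g$, $\mu>0$, and normalised volume $\nu$.

\begin{theorem}[Ilias {\cite[Th\'eor\`eme 3]{Ilias}}]\label{sobolev}
Every $v\in H^1$ satisfies $\nm{v}_4^2\le\nm{v}_2^2+\frac{3}{2\mu}\nm{\nabla v}_2^2$.
\end{theorem}

\begin{theorem}[B\'erard-Meyer \cite{BM}]\label{FK}
Let $\Omega$ be an open set with $0<\nu(\Omega)<1$, and let $\Omega^*$ be a geodesic ball in the unit sphere $S^4$ which occupies the fraction $\nu(\Omega)$ of its volume. Then the first Dirichlet eigenvalues satisfy $\lambda_1(\Omega)\ge\frac{\mu}{3}\lambda_1(\Omega^*)$.
\end{theorem}

No regularity of $\partial\Omega$ is needed, as one sees by exhaustion; see also \cite{MS}.

\section{Approximation}\label{approx}

\subsection{The approximate metric}\label{metric}

The metric of Theorem \ref{main} is \eqref{g} for the admissible function $h$ constructed in \cite[Section 3.1]{BHHPW}. On the square $[0,1]\times[-1,0]$ this function is a polynomial with rational coefficients. The square and its two images under $R$ tile $P$, and $h$ is $R$-invariant and of class $C^5$. Being piecewise polynomial, it lies in $C^{5,1}(P)$. The data in Appendix \ref{data} show that
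\begin{gather}
\Ric\ge0.99\,g,\label{H1}\\
|\nabla^j\Riem|\le100\quad\text{for }j=0,1,2,\label{H2}
\end{gather}
and that $\nm{\E}_{H^3}\le1.634476\times10^{-27}$. Nothing else about $h$ will be used.

\subsection{A spectral gap from symmetry}

In this subsection we prove Theorem \ref{gap}. By Section \ref{toric} we may assume that $g$ is smooth. Let $f\neq0$ be a real function, invariant under $T^2$ and $R$, with $\Delta f=\lambda f$ and $\lambda>0$. Then $\int f=0$, and the second identity in \eqref{bochner} gives
\begin{equation}\label{defect}
\nm{(\nabla^2f)^-}_2^2\le\tfrac12\lambda(\lambda-2\mu)\nm{f}_2^2 .
\end{equation}
In particular $\lambda\ge2\mu$. A \emph{nodal domain} is a connected component of $\{f\ne0\}$ in the closed hexagon $P$. The proof has three steps:
\begin{enumerate}
\item if $\lambda$ is close to $2\mu$, then $f$ has at most three nodal domains;
\item the rotation then prevents $f$ from changing sign on $\partial P$;
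\item if $f$ does not change sign on $\partial P$, then the left side of \eqref{defect} cannot be small.
\end{enumerate}

\subsubsection{Steps 1 and 2: nodal domains}

\begin{lemma}\label{count}
If $\lambda<\frac73\mu$, then $f$ has at most three nodal domains.
\end{lemma}

\begin{proof}
Suppose that there are at least four. The preimage $\Omega\subset M$ of one of them then has $\nu(\Omega)\le\frac14$. The restriction of $f$ to $\Omega$ lies in $H^1_0(\Omega)$ and has Rayleigh quotient $\lambda$, so $\lambda\ge\lambda_1(\Omega)$.

Let $y$ be a coordinate function on the unit sphere $S^4\subset\R^5$. It is distributed with density $\frac34(1-y^2)$, so the cap $C=\{y>\frac13\}$ has volume fraction $\frac14+\frac1{108}$. Theorem \ref{FK} and domain monotonicity give $\lambda\ge\frac\mu3\lambda_1(C)$.

We bound $\lambda_1(C)$ by Barta's method \cite{Barta}. The function $v=7y^2+14y-5$ is at least $\frac49$ on $C$. Since $\Delta y=4y$ and $\Delta y^2=10y^2-2$ on $S^4$, we have
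\[
\Delta v-7v=21(1-y)^2\ge0 .
\]
For $\chi\in C_c^\infty(C)$ it follows that $\int|\nabla\chi|^2\ge\int\langle\nabla v,\nabla(\chi^2/v)\rangle\ge7\int\chi^2$. Thus $\lambda_1(C)\ge7$, and $\lambda\ge\frac73\mu$.
\end{proof}

\begin{lemma}\label{sign}
If $f$ has at most three nodal domains, then it does not take both signs on $\partial P$.
\end{lemma}

\begin{proof}
There is a nodal domain of each sign, so there are at most two of each sign. The rotation $R$ permutes those of a given sign and has order three, so it preserves every nodal domain.

Suppose that $f(a)>0>f(b)$ with $a,b\in\partial P$. The points $a,Ra,R^2a$ cut $\partial P$ into three arcs, which $R$ permutes cyclically. After replacing $b$ by another point of its orbit, the points $a,b,Ra,Rb$ occur on $\partial P$ in this cyclic order. Nodal domains are path connected, so there is a path in $P$ from $a$ to $Ra$ on which $f>0$, and a path from $b$ to $Rb$ on which $f<0$. Since $P$ is a closed disc, these paths meet, which is impossible.
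\end{proof}

\subsubsection{Step 3: integrating over the negative set}

\begin{lemma}\label{negative}
If $f\ge0$ on $\partial P$, then $(\lambda+4\mu)\nm{f}_1\le2\sqrt{2\lambda(\lambda-2\mu)}\,\nm{f}_2$.
\end{lemma}

\begin{proof}
Over $P^o$, set $\sigma=u_{ij}\,dx_idx_j-u^{ij}\,d\theta_id\theta_j$ and $w=\langle\nabla^2f,\sigma\rangle$. We have $\sigma=\sigma^-$ and $|\sigma|=2$, so $|w|\le2|(\nabla^2f)^-|$. By \eqref{defect},
\begin{equation}\label{wbound}
\nm{w}_1\le\nm{w}_2\le\sqrt{2\lambda(\lambda-2\mu)}\,\nm{f}_2 .
\end{equation}

Next we compute $w$. The Christoffel symbols of \eqref{g} give $\nabla^2f(\partial_{\theta_i},\partial_{\theta_j})=\frac12u^{kl}(\partial_ku^{ij})\partial_lf$. Differentiating the inverse matrix, and using the symmetry of the third derivatives $u_{ijk}$, we find $u^{kl}u_{ij}\partial_ku^{ij}=-u^{kl}u^{ij}u_{ijk}=\partial_iu^{il}$. Therefore
\[
w=\tr\nabla^2f-2u_{ij}\nabla^2f(\partial_{\theta_i},\partial_{\theta_j})=-\lambda f-(\partial_iu^{il})\,\partial_lf .
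\]

For $t>0$, the function $f_t=\max(-f-t,0)$ is Lipschitz and has compact support in $P^o$, because $f\ge0$ on $\partial P$. The measure $\nu$ is a multiple of Lebesgue measure on $P$, so we may integrate by parts and use \eqref{abreu}:
\[
\int_{\{f<-t\}}w\ \ge\ \lambda\int f_t+\int(\partial_iu^{il})\,\partial_lf_t\ =\ \int(\lambda+S)f_t\ \ge\ (\lambda+4\mu)\int f_t .
\]
As $t\to0$, the last integral tends to $\frac12\nm{f}_1$, since $\int f=0$. The left side is at most $\nm{w}_1$, so \eqref{wbound} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $\tau=\lambda/\mu\ge2$, and suppose that $\tau<2.1$. By Lemmas \ref{count} and \ref{sign}, we may assume that $f\ge0$ on $\partial P$, after replacing $f$ by $-f$ if necessary. H\"older's inequality and Theorem \ref{sobolev} give
\[
\nm{f}_2^3\le\nm{f}_1\nm{f}_4^2\le\bigl(1+\tfrac32\tau\bigr)\nm{f}_1\nm{f}_2^2 .
\]
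Inserting the resulting bound for $\nm{f}_2$ into Lemma \ref{negative}, we reach the contradiction
\[
6\le\tau+4\le(2+3\tau)\sqrt{2\tau(\tau-2)}\le8.3\sqrt{0.42}<5.4 .\qedhere
\]
\end{proof}

\section{Perturbation}\label{perturb}

We now solve \eqref{eq}. The argument does not depend on how $h$ was found, so we state it as a criterion.

\begin{theorem}\label{criterion}
Let $h\in C^{5,1}(P)$ be admissible and $R$-invariant. Suppose that its metric satisfies \eqref{H1} and \eqref{H2}, and that $\nm{\E}_{H^3}\le10^{-20}$. Then there is $\varphi\in H^5(M)$ such that $\omega+\ddb\varphi$ is K\"ahler-Einstein and
\[
\nm{\varphi}_{H^5}\le2\times10^8\,\nm{\E}_{H^3}.
\]
The function $\varphi$ is invariant under $T^2$ and under every linear symmetry of $P$ that preserves $h$.
\end{theorem}

Fix $h$ as in the theorem. Let $X\subset H^5(M)$ and $Y\subset H^3(M)$ be the closed subspaces of real functions with the invariance just described. Then $\E\in Y$.

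\begin{proposition}\label{inverse}
The operator $\cL:X\to Y$ is invertible, and $\nm{\cL^{-1}f}_{(5)}\le10^8\nm{f}_{(3)}$.
\end{proposition}

\begin{proof}
By Theorem \ref{gap} and \eqref{H1}, the invariant spectrum of $\Delta$ lies in $\{0\}\cup[2.079,\infty)$. The invariant spectrum of $\cL$ therefore lies in $\{1\}\cup(-\infty,-0.0395]$. So $\cL$ has an inverse of norm at most $26$ on invariant $L^2$-functions, and this inverse maps $Y$ to $X$ by elliptic regularity.

Let $\nm{f}_{(3)}\le1$ and $\varphi=\cL^{-1}f$, and write $s_k=\nm{\varphi}_{(k)}$. Then $\nm{\varphi}_2\le26$ and $\Delta\varphi=2\varphi-2f$, so $\nm{\Delta\varphi}_2\le54$. Integration by parts gives $\nm{\nabla\varphi}_2\le\sqrt{26\cdot54}\le38$, and \eqref{bochner} gives $\nm{\nabla^2\varphi}_2\le54$. Hence $s_1\le64$ and $s_2\le118$.

For $m\le3$ we have $\nm{\nabla^m\Delta\varphi}_2\le2s_m+2$. Three applications of Lemma \ref{elliptic} now yield
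\begin{align*}
s_3&\le26s_2+202s_1+2\le1.6\times10^4,\\
s_4&\le33s_3+1202s_2+2\le6.7\times10^5,\\
s_5&\le39s_4+3802s_3+2\le8.7\times10^7.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $\varepsilon=\nm{\E}_{(3)}\le10^{-20}$ and $r=2\times10^8\varepsilon$. Let $c=10^3$ be the multiplication constant of Lemma \ref{product}, so that $cr\le2\times10^{-9}$. Let $\varphi,\psi$ belong to the closed ball $\{\nm{\cdot}_{(5)}\le r\}$ of $X$. Factorising the differences and applying Lemma \ref{product}, we obtain
\begin{align*}
\nm{\varphi^k-\psi^k}_{(3)}&\le k(cr)^{k-1}\nm{\varphi-\psi}_{(5)}\qquad(k\ge1),\\
\nm{q(\nabla^2\varphi,\nabla^2\varphi)-q(\nabla^2\psi,\nabla^2\psi)}_{(3)}&\le\tfrac12cr\,\nm{\varphi-\psi}_{(5)}.
\end{align*}
Summing the exponential series gives
\[
\nm{\cN(\varphi)-\cN(\psi)}_{(3)}\le\bigl(e^{cr}-1+c\varepsilon e^{cr}+\tfrac12cr\bigr)\nm{\varphi-\psi}_{(5)}\le2cr\,\nm{\varphi-\psi}_{(5)}.
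\]
By Proposition \ref{inverse}, the map $\varphi\mapsto\cL^{-1}(\cN(\varphi)-\E)$ has Lipschitz constant at most $10^8\cdot2cr\le0.4$ on the ball. It sends $0$ to a point of norm at most $10^8\varepsilon=r/2$. It is therefore a contraction of the ball into itself. Its fixed point $\varphi$ solves \eqref{eq}, and $\nm{\varphi}_{(5)}\le r$ is the required bound by \eqref{norms}.

Finally, Lemma \ref{product} gives $\nm{\nabla^2\varphi}_\infty\le41r<1$, so $\omega+\ddb\varphi$ is positive. As $H^5\subset C^{2,1/2}$, this form has local potentials $\Phi$ of class $C^{2,1/2}$ in holomorphic coordinates. Equation \eqref{eq} says that $\log\det(\Phi_{j\bar k})+\Phi$ is pluriharmonic. By Schauder theory $\Phi$ is smooth, and the metric is K\"ahler-Einstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{metric}, the hypotheses of Theorem \ref{criterion} hold. Hence
\[
\nm{\varphi}_{H^5}\le2\times10^8\times1.634476\times10^{-27}<3.3\times10^{-19}.\qedhere
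\]
\end{proof}

\appendix

\section{Multiplication and Elliptic Estimates}\label{estimates}

In this appendix $g$ satisfies \eqref{H1} and \eqref{H2}. By density, it suffices to prove each estimate for smooth arguments.

\subsection{Sobolev embedding and multiplication}

\begin{lemma}\label{product}
Every tensor field $T$ of class $H^3$ satisfies $\nm{T}_\infty\le41\nm{T}_{(3)}$. If $b$ is a parallel bilinear map with $|b(T,T')|\le|T||T'|$, then $\nm{b(T,T')}_{(3)}\le10^3\nm{T}_{(3)}\nm{T'}_{(3)}$.
\end{lemma}

\begin{proof}
We use Moser's iteration \cite{Moser}. Theorem \ref{sobolev}, applied to $|T|^p$ and combined with Kato's inequality, gives
\begin{equation}\label{moser}
\nm{T}_{4p}^p\le\nm{T}_{2p}^p+\sqrt2\,p\,\bigl\lVert\,|T|^{p-1}|\nabla T|\,\bigr\rVert_2\qquad(p\ge1).
\end{equation}
For $p=1$ this reads $\nm{T}_4\le\nm{T}_2+\sqrt2\nm{\nabla T}_2$. For $p=2$ we get $\nm{T}_8^2\le\nm{T}_4^2+2\sqrt2\nm{T}_4\nm{\nabla T}_4$, and so
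\[
\nm{T}_8\le\nm{T}_4+\sqrt2\nm{\nabla T}_4\le3\nm{T}_{(2)}.
\]

Now let $p_j=3(3/2)^j$ and $m_j=\max(\nm{T}_{8p_j/3},\nm{\nabla T}_8)$ for $j\ge0$, so that $m_0\le3\nm{T}_{(3)}$. Take $p=p_j$ in \eqref{moser}. By H\"older's inequality with $\frac12=\frac38+\frac18$, both norms on the right contribute at most $m_j^{p_j}$. Since $4p_j=8p_{j+1}/3$ and $1+\sqrt2p_j\le2p_j$, we obtain $m_{j+1}\le(2p_j)^{1/p_j}m_j$. We have $\sum1/p_j=1$ and $\sum j/p_j=2$, and therefore
\[
\nm{T}_\infty\le6\cdot(3/2)^2\,m_0\le41\nm{T}_{(3)}.
\]

For the product, the Leibniz rule bounds $\nm{b(T,T')}_{(3)}$ by $1+2+4+8=15$ terms of the form $\nm{\,|\nabla^iT||\nabla^jT'|\,}_2$ with $i+j\le3$. If $i$ or $j$ is zero, we estimate that factor in $L^\infty$. Otherwise $i,j\le2$, and we estimate both factors in $L^4$. In either case the term is at most $41\nm{T}_{(3)}\nm{T'}_{(3)}$, and $15\cdot41<10^3$.
\end{proof}

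\subsection{The elliptic estimate}

\begin{lemma}\label{elliptic}
For $\varphi\in H^5(M)$ and $m=1,2,3$,
\[
\nm{\nabla^{m+2}\varphi}_2\le\nm{\nabla^m\Delta\varphi}_2+A_m\nm{\varphi}_{(m)}+B_m\nm{\varphi}_{(m+1)},
\]
where $(A_1,A_2,A_3)=(200,1200,3800)$ and $(B_1,B_2,B_3)=(25,32,38)$.
\end{lemma}

\begin{proof}
A \emph{term of type $(i,j)$} will mean a tensor obtained from $\pm\nabla^i\Riem\otimes\nabla^j\varphi$ by contracting an index of the first factor with an index of the second, taking one further trace, and permuting indices. The contraction is bounded by Cauchy-Schwarz, and the trace costs a factor of at most $\sqrt4$. Such a term therefore has norm at most $2|\nabla^i\Riem||\nabla^j\varphi|$, which is at most $200|\nabla^j\varphi|$ if $i\le2$. Its covariant derivative is the sum of a term of type $(i+1,j)$ and one of type $(i,j+1)$.

In an orthonormal frame, every tensor $T$ satisfies
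\[
([\Delta,\nabla]T)_b=[\nabla_b,\nabla_a]\nabla_aT+\nabla_a[\nabla_b,\nabla_a]T .
\]
By the Ricci identity, the commutator of two derivatives of a tensor produces one curvature term for each index of that tensor. Hence $[\Delta,\nabla]\nabla^k\varphi$ is a sum of $2k+1$ terms of type $(0,k+1)$ and $k$ terms of type $(1,k)$. It follows that
\[
\Delta\nabla^m\varphi-\nabla^m\Delta\varphi=\sum_{k=0}^{m-1}\nabla^{m-1-k}[\Delta,\nabla]\nabla^k\varphi
\]
is a sum of $\sum_{k<m}(3k+1)2^{m-1-k}$ terms of types $(i,m-i)$ with $i\le m-1$. For $m=1,2,3$ there are $1$, $6$ and $19$ terms respectively. Thus
\[
\nm{\Delta\nabla^m\varphi}_2\le\nm{\nabla^m\Delta\varphi}_2+A_m\nm{\varphi}_{(m)}.
\]
Integrating by parts twice, we also have
\begin{equation}\label{parts}
\nm{\nabla^{m+2}\varphi}_2^2=\nm{\Delta\nabla^m\varphi}_2^2+\int\langle[\Delta,\nabla]\nabla^m\varphi,\nabla^{m+1}\varphi\rangle .
\end{equation}
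The last integral is at most $200(2m+1)\nm{\varphi}_{(m+1)}^2\le B_m^2\nm{\varphi}_{(m+1)}^2$. Taking square roots completes the proof.
\end{proof}

\section{The Data}\label{data}

The following bounds for the metric of Section \ref{metric} are certified by interval arithmetic in \cite[Sections 3.2 and 3.3]{BHHPW}, and recorded in Appendix C of that paper.

\begin{center}
\begin{tabular}{c|c|c}
quantity & certified bound & needed in Theorem \ref{criterion}\\
\hline
lower bound $\mu$ for $\Ric$ & $0.994606817$ & $\ge0.99$\\
$\sup|\Riem|$ & $10.325726$ & $\le100$\\
$\sup|\nabla\Riem|$ & $27.787753$ & $\le100$\\
$\sup|\nabla^2\Riem|$ & $93.177426$ & $\le100$\\
$\nm{\E}_{H^3}$ & $1.634476\times10^{-27}$ & $\le10^{-20}$
\end{tabular}
\end{center}

\begin{remark}
None of these entries depends on an eigenvalue estimate. The first four come from bounding explicit rational functions on a square. For the last, the computation bounds the explicit functions $\E$, $|\nabla\E|$, $\Delta\E$ and $|\nabla\Delta\E|$, and then converts these bounds into an $H^3$-bound with two integral inequalities. Both are contained in what we have proved. The first follows from \eqref{bochner}. For the second, take $m=1$ in \eqref{parts} and use $\Delta\nabla\E=\nabla\Delta\E-\Ric(\nabla\E,\cdot)$ to get
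\[
\nm{\nabla^3\E}_2^2\le2\nm{\nabla\Delta\E}_2^2+\bigl(2\sup|\Ric|^2+6\sup|\Riem|+2\sup|\nabla\Riem|\bigr)\nm{\E}_{(2)}^2 .
\]
This implies the inequality used in \cite{BHHPW}, which has $12$ and $4$ in place of $6$ and $2$ in the last two summands.
\end{remark}

\end{document}
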